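\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\title[Chain covers and the basis problem]{The chain covering number of an arbitrary poset and the basis problem for uncountable posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Pouzet showed that a poset with no infinite antichain is a union of $\mu$ chains, $\mu$ infinite, unless it embeds the Perles poset $[\mu^+]^2$ or its dual. We prove that the same holds for the posets with no antichain of cardinality $\kappa$ if and only if $\mu^{<\kappa}=\mu$. It follows that a poset whose subposets of cardinality $\aleph_1$ are countable unions of chains is a union of $2^{\aleph_0}$ chains, and that an arbitrary poset needs at least $\beth_\omega$ chains if and only if it embeds one of nine posets. In the first case where the condition fails, $\mu=\aleph_0$ and $\kappa=\aleph_1$, there is no short list of obstructions: we construct $2^{\aleph_1}$ posets of cardinality $\aleph_1$ no two of which have isomorphic uncountable subposets. Hence Moore's five element basis for the uncountable chains has no analogue for partial orders. All results are theorems of ZFC.
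\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a partially ordered set (poset). Its \emph{chain covering number} $\Cov(P)$ is the smallest cardinality of a family of chains with union $P$. We ask which subposets force this number to be large. Subposets always carry the induced order, and $P$ \emph{embeds} $Q$ if it has a subposet isomorphic to $Q$.

For finite values the answer is Dilworth's theorem \cite{dilworth}: the only possible reason for $\Cov(P)\geq n$ is an antichain with $n$ elements. Perles \cite{perles} found a second reason for infinite values. For an infinite cardinal $\theta$, the product $\theta\times\theta$ has covering number $\theta$, although its antichains are finite. Abraham \cite{abraham} proved that posets of this kind account for every uncountable covering number in the absence of infinite antichains. After an extension by Dorais, Abraham and Pouzet \cite{AP} obtained the definitive statement: if $\nu$ is an uncountable successor cardinal and $P$ has no infinite antichain, then $\Cov(P)\geq\nu$ exactly when $P$ embeds the upper half of $\nu\times\nu$ or its dual. They also treated limit cardinals $\nu$. There four posets suffice if $\cf(\nu)$ is weakly compact, and they asked how many are needed otherwise.

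Infinite antichains bring in set theory. Galvin conjectured that a poset is a countable union of chains as soon as its subposets of cardinality $\aleph_1$ are. For interval orders this is Rado's conjecture, which needs large cardinals and was shown consistent by Todor\v{c}evi\'c \cite{todrado}; see \cite{dorais} for a survey. For graphs the corresponding hypothesis gives no bound at all: the shift graphs of Erd\H{o}s and Hajnal \cite{EH} have arbitrarily large chromatic number, while their subgraphs of cardinality $\aleph_1$ are countably chromatic.

To look for a list of obstructions is to look for a \emph{basis} of a class of posets, that is, a subfamily such that every poset in the class embeds one of its members. The best known basis problem concerns the uncountable chains. Moore \cite{moore} proved that under the Proper Forcing Axiom (PFA) they have a basis with five elements. For uncountable graphs, the colourings of Todor\v{c}evi\'c \cite{todpairs, todwalks} exclude a small basis in ZFC. Partial orders lie between these two cases. Under PFA the transitive relations on $\omega_1$ can be classified up to Tukey equivalence \cite{todtrans}, but we know of no earlier result deciding whether the uncountable posets can have a small basis for embeddability.

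In this paper we determine exactly how far the theorem of Abraham and Pouzet extends when infinite antichains are allowed, and we give a negative solution to the basis problem for uncountable posets.

We need some notation. For an infinite cardinal $\theta$, the \emph{Perles poset} $[\theta]^2$ is the set $\{(\alpha,\beta):\alpha<\beta<\theta\}$ ordered coordinatewise. We write $Q^1(\theta)$ for an antichain of cardinality $\theta$, $Q^2(\theta)$ for $[\theta]^2$, and $Q^3(\theta)$ for the dual of $[\theta]^2$. As usual, $\mu^{<\kappa}:=\sup\{\mu^\theta:\theta<\kappa\}$.

Our first result is the following.

\begin{theorem}\label{thm:main}
Let $\kappa$ and $\mu$ be infinite cardinals and $\nu:=\mu^+$. The following are equivalent.
\begin{enumerate}
\item $\mu^{<\kappa}=\mu$.
\item A poset $P$ with no antichain of cardinality $\kappa$ satisfies $\Cov(P)\geq\nu$ if and only if it embeds $[\nu]^2$ or its dual.
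\end{enumerate}
\end{theorem}

For $\kappa=\aleph_0$ condition (1) always holds, and we recover the successor case of \cite{AP}. The other values of $\kappa$ give a statement about all posets.

\begin{corollary}\label{cor:all}
Let $\theta$ be an infinite cardinal and $P$ be any poset. If $\Cov(P)>2^\theta$, then $P$ embeds an antichain of cardinality $\theta^+$, or $[(2^\theta)^+]^2$, or its dual. In particular, if all subposets of $P$ of cardinality at most $\theta^+$ are unions of $\theta$ chains, then $P$ is a union of $2^\theta$ chains.
\end{corollary}

So Galvin's conjecture is true in ZFC once $\aleph_0$ is replaced by $2^{\aleph_0}$ in its conclusion.

The first case in which (1) fails is $\mu=\aleph_0$, $\kappa=\aleph_1$. Sierpi\'nski's poset \cite{sierpinski} is then a third obstruction, and one might hope that under PFA finitely many more would do. Our second result shows that they will not.

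\begin{theorem}\label{thm:nobasis}
There is a family of $2^{\aleph_1}$ well-founded posets with domain $\omega_1$ such that:
\begin{enumerate}
\item every uncountable subposet of a member of the family embeds every finite poset;
\item no uncountable poset is embeddable in two distinct members of the family.
\end{enumerate}
Consequently, the least cardinality of a basis for the uncountable posets is $2^{\aleph_1}$.
\end{theorem}

\noindent{\bf Comments about Theorem \ref{thm:nobasis}.} By (1), chains and antichains in these posets are countable. So each of them has covering number $\aleph_1$, and at least $2^{\aleph_1}$ obstructions are needed for the posets with countable antichains. Under the Continuum Hypothesis, (2) can be obtained by a classical diagonalization, already for sets of reals. The point of the theorem is that it holds in ZFC, hence also in Moore's model. Item (1) gives an uncountable poset with no uncountable subposet of finite dimension; Dorais \cite{doraisblog} asked for one with no uncountable subposet of dimension two.

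\medskip

At strong limit cardinals the two theorems yield lists with no hypothesis on antichains. Let $\nu$ be an uncountable strong limit cardinal and $\lambda:=\cf(\nu)$. Fix an increasing sequence $(\theta_\alpha)_{\alpha<\lambda}$ of infinite successor cardinals with supremum $\nu$, such that $\theta_0>2^\lambda$ if $\lambda<\nu$. For a poset $I$ with domain $\lambda$ and $t\in\{1,2,3\}$, form the lexicographical sum
\[
R(I,t):=\sum_{\alpha\in I}Q^t(\theta_\alpha).
\]
Let $b(\nu)$ be the least cardinality of a basis for the class of all posets with covering number at least $\nu$.

\begin{theorem}\label{thm:limit}
Let $\nu$ be an uncountable strong limit cardinal and $P$ be any poset.
\begin{enumerate}
\item $\Cov(P)\geq\nu$ if and only if, for some $t$, $P$ embeds $Q^t(\theta)$ for all infinite $\theta<\nu$.
\item If $\nu$ is singular or weakly compact, then $\Cov(P)\geq\nu$ if and only if $P$ embeds some $R(I,t)$.
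\item If $\nu$ is singular and $\cf(\nu)$ is $\omega$ or weakly compact, then $b(\nu)=9$. If $\nu$ is weakly compact, then $b(\nu)=7$. If $\cf(\nu)=\omega_1$, then $b(\nu)=2^{\aleph_1}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments about Theorem \ref{thm:limit}.} The nine posets are the $R(I,t)$ in which $I$ is the chain $\lambda$, its dual, or an antichain. Thus $b(\beth_\omega)=9$, whereas $b(\beth_{\omega_1})=2^{\aleph_1}$. Item (3) concerns the analogue, for arbitrary posets, of the question in \cite{AP}. We do not settle that question for posets with no infinite antichain, and we do not treat Galvin's conjecture itself.

\begin{problem}
Is it consistent that, for some uncountable $\mu$ and some $\kappa$ with $\mu^{<\kappa}>\mu$, the posets with no antichain of cardinality $\kappa$ and covering number greater than $\mu$ have a finite basis?
\end{problem}

\section{Proof of Theorem \ref{thm:main}}

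For $x\in P$ we put $\up x:=\{y:y\geq x\}$ and $\down x:=\{y:y\leq x\}$. A subset of $P$ is \emph{bounded} if it has an upper bound in $P$. Let $\theta$ be a regular uncountable cardinal. A poset is \emph{$\theta$-directed} if all its subsets of cardinality less than $\theta$ are bounded. A \emph{$\theta$-ideal} of $P$ is an initial segment of $P$ which, as a poset, is $\theta$-directed.

\subsection{The easy part}

Copies of the Perles poset come from chains of ideals, as in \cite{AP}.

\begin{lemma}\label{lem:ideals}
Let $\theta$ be regular and uncountable. If $P$ has a strictly increasing sequence $(J_\alpha)_{\alpha<\theta}$ of unbounded $\theta$-ideals, then $P$ embeds $[\theta]^2$.
\end{lemma}

\begin{proof}
Pick $a_\alpha\in J_{\alpha+1}\setminus J_\alpha$. Well-order $[\theta]^2$ by the second coordinate and then by the first. Each pair has fewer than $\theta$ predecessors. By recursion choose $g(\alpha,\beta)\in J_{\alpha+1}$ which is
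\begin{enumerate}
\item[(a)] above $a_\alpha$ and above all earlier values $g(\alpha',\beta')$ with $\alpha'\leq\alpha$;
\item[(b)] below no earlier value.
\end{enumerate}
This is possible. The elements listed in (a) belong to $J_{\alpha+1}$. For each earlier value $z$, the ideal $J_{\alpha+1}$ has an element outside $\down z$. An upper bound in $J_{\alpha+1}$ of all these elements will do.

Suppose that $(\alpha',\beta')$ precedes $(\alpha,\beta)$. Then $(\alpha,\beta)\not\leq(\alpha',\beta')$, and $g(\alpha,\beta)\not\leq g(\alpha',\beta')$ by (b). Also $(\alpha',\beta')\leq(\alpha,\beta)$ if and only if $\alpha'\leq\alpha$. In that case $g(\alpha',\beta')\leq g(\alpha,\beta)$ by (a). If $\alpha'>\alpha$, then $g(\alpha',\beta')\geq a_{\alpha'}\notin J_{\alpha+1}$, so $g(\alpha',\beta')\not\leq g(\alpha,\beta)$. Hence $g$ is an embedding.
\end{proof}

\begin{lemma}\label{lem:indivisible}
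Let $\theta$ be regular and uncountable and $t\in\{1,2,3\}$. If $Q^t(\theta)$ is covered by fewer than $\theta$ sets, one of them embeds $Q^t(\theta)$. In particular $\Cov(Q^t(\theta))=\theta$.
\end{lemma}

\begin{proof}
It suffices to treat $t=2$. For each $\alpha$, some set of the covering contains $(\alpha,\beta)$ for $\theta$ many $\beta$. A single set $Y$ does so for $\theta$ many $\alpha$. For these $\alpha$, the sets $\{(\alpha',\beta)\in Y:\alpha'\leq\alpha\}$ form a strictly increasing sequence of unbounded $\theta$-ideals of $Y$. Apply Lemma \ref{lem:ideals}.
\end{proof}

The implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:main} follows from Sierpi\'nski's construction.

\begin{lemma}\label{lem:sierpinski}
If $\mu^{<\kappa}>\mu$, there is a poset of cardinality $\mu^+$ with no chain of cardinality $\mu^+$ and no antichain of cardinality $\kappa$.
\end{lemma}

\begin{proof}
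Let $\theta$ be least with $\mu^\theta>\mu$. Then $\theta$ is infinite, $\theta<\kappa$ and $\theta\leq\mu$, and there are only $\mu$ sequences of elements of $\mu$ of length less than $\theta$. Order the functions from $\theta$ to $\mu$ lexicographically.

There is no strictly increasing sequence $(h_\xi)_{\xi<\mu^+}$. Indeed, if $d_\xi$ is the first place where $h_\xi$ and $h_{\xi+1}$ differ, the map $\xi\mapsto h_{\xi+1}\rest(d_\xi+1)$ is injective. There is no strictly decreasing sequence of length $\theta^+$, because along a decreasing sequence the coordinates become constant one after the other.

Take $\mu^+$ of these functions and intersect the lexicographic order with a well-ordering. Chains of the resulting poset are lexicographically well ordered, and antichains are reversely well ordered. So they have cardinality at most $\mu$ and at most $\theta$ respectively.
\end{proof}

Such a poset has covering number $\mu^+$, and it embeds neither $[\mu^+]^2$ nor its dual.

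\subsection{The substantial part}

Assume that $\mu^{<\kappa}=\mu$. If $\kappa$ is singular, then $\mu^\kappa\leq(\mu^{<\kappa})^{\cf(\kappa)}=\mu$, and we may replace $\kappa$ by $\kappa^+$. So, until the end of Section \ref{sec:reduction},
\[
\kappa\text{ is regular},\qquad \mu^{<\kappa}=\mu,\qquad \nu=\mu^+.
\]
Note that $\kappa\leq\mu$, since $\mu^\mu>\mu$.

A poset is the \emph{linear sum} of a family of sets, called \emph{blocks}, if they partition it and, of any two blocks, one lies entirely below the other. Let $\Inc(P)$ be the graph on $P$ whose edges are the incomparable pairs. It is well known that $P$ is the linear sum of the connected components of $\Inc(P)$.

Call a family $\mathcal S$ of subsets of $P$ \emph{closed} if it contains the singletons and is closed under subsets, under unions of at most $\mu$ members, and under linear sums. The last condition means that a subposet which is a linear sum of members of $\mathcal S$ belongs to $\mathcal S$. We prove the following reduction theorem in the next section.

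\begin{theorem}\label{thm:reduction}
Let $P$ be a poset which has no antichain of cardinality $\kappa$ and does not embed $[\nu]^2$. Let $\mathcal S$ be a closed family such that $P\setminus\up x\in\mathcal S$ for every $x\in P$. Then $P\in\mathcal S$.
\end{theorem}

A subset $B$ of a poset $Y$ is \emph{dominated in $Y$} if it is a singleton or some element of $Y$ is incomparable to all elements of $B$.

\begin{lemma}\label{lem:split}
Let $Y$ be a poset which has no antichain of cardinality $\kappa$ and embeds neither $[\nu]^2$ nor its dual. Then $Y$ has a partition into at most $\mu$ sets, each of which is a linear sum of sets dominated in $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the subsets of $Y$ which are unions of at most $\mu$ linear sums of sets dominated in $Y$. This family is closed. For linear sums, index by $\mu$ the covering of each block and put together the sets with the same index. It is therefore enough to show that every component $K$ of $\Inc(Y)$ belongs to $\mathcal S$.

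Fix $x\in K$ and let $U:=K\cap\up x$. Let $y\in U$, and let $x=x_0,x_1,\dots,x_n=y$ be a path in $\Inc(Y)$. Every $z$ with $x\leq z\leq y$ is equal or incomparable to some $x_i$. Otherwise $x_0<z<x_n$ and $z$ is strictly comparable to each $x_i$, so $x_i<z<x_{i+1}$ for some $i$, which is impossible. An element of $U\setminus\up y$ either lies between $x$ and $y$ or is incomparable to $y$. Hence $U\setminus\up y$ is a finite union of dominated sets.

Theorem \ref{thm:reduction}, applied to $U$, gives $U\in\mathcal S$. Dually $K\cap\down x\in\mathcal S$. The remaining elements of $K$ are incomparable to $x$. Thus $K\in\mathcal S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}

Let $P$ have no antichain of cardinality $\kappa$ and embed neither $[\nu]^2$ nor its dual. By the easy part, it only remains to prove that $\Cov(P)\leq\mu$.

For each nonempty $Y\subseteq P$, Lemma \ref{lem:split} gives a map $c_Y:Y\to\mu$ and a decomposition of each of its fibres as a linear sum of blocks dominated in $Y$. Fix these data. For $x\in P$ define a decreasing sequence of sets containing $x$ as follows. Put $Y_0(x):=P$. Let $Y_{\xi+1}(x)$ be the block containing $x$ in the decomposition of $Y_\xi(x)$. At limit stages take intersections.

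Whenever $Y_{\xi+1}(x)\neq\{x\}$, some $z_\xi\in Y_\xi(x)$ is incomparable to every element of $Y_{\xi+1}(x)$. If this happened for all $\xi<\kappa$, the $z_\xi$ would form an antichain of cardinality $\kappa$. So there is a least $\xi(x)<\kappa$ with $Y_{\xi(x)+1}(x)=\{x\}$. Give $x$ the colour
\[
c(x):=\big(c_{Y_\xi(x)}(x)\big)_{\xi\leq\xi(x)}.
\]
There are at most $\mu^{<\kappa}=\mu$ colours.

Let $x\neq y$ have the same colour. The first stage at which their sequences of sets differ is a successor $\xi+1$ with $\xi\leq\xi(x)$. Put $Y:=Y_\xi(x)=Y_\xi(y)$. Then $x$ and $y$ lie in the same fibre of $c_Y$ and in different blocks of this fibre, so they are comparable. Each colour class is thus a chain, and Theorem \ref{thm:main} is proved.

For Corollary \ref{cor:all}, take $\kappa:=\theta^+$ and $\mu:=2^\theta$. Its last sentence follows because $[(2^\theta)^+]^2$ contains $[\theta^+]^2$, and each $Q^t(\theta^+)$ has cardinality and covering number $\theta^+$. \hfill$\Box$

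\section{Proof of Theorem \ref{thm:reduction}}\label{sec:reduction}

We use two classical partition relations; see \cite{EHMR}. Here $\theta\to(\theta,\rho)^2$ means that every graph on $\theta$ vertices has a complete subgraph on $\theta$ vertices or an independent set of cardinality $\rho$.

\begin{theorem}\label{thm:partition}
\begin{enumerate}
\item \textup{(Erd\H{o}s, Dushnik and Miller)} $\theta\to(\theta,\aleph_0)^2$ for every infinite cardinal $\theta$.
\item \textup{(Erd\H{o}s and Rado)} If $\kappa$ is regular and $\mu^{<\kappa}=\mu$, then $\mu^+\to(\mu^+,\kappa)^2$.
\end{enumerate}
\end{theorem}

Let $P$ and $\mathcal S$ be as in Theorem \ref{thm:reduction}. As in \cite{AP}, we count the unbounded ideals of $P$ and then split a final segment into bounded pieces. The description of cofinal subsets used there needs finite antichains. We replace it by the next fact, a variant of the decompositions into directed sets of Milner and Prikry \cite{MP}.

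\begin{fact}\label{fact:directed}
Every initial segment of $P$ is a union of at most $\mu$ many $\nu$-ideals of $P$.
\end{fact}

\begin{proof}
Let $W$ be a well-founded cofinal subset of the initial segment. It suffices to cover $W$ by $\mu$ many $\nu$-directed subsets, and then to take the initial segments of $P$ which they generate.

There is no strictly decreasing sequence $(D_\xi)_{\xi<\kappa}$ of initial segments of $W$. Otherwise pick $w_\xi\in D_\xi\setminus D_{\xi+1}$. Then $w_\xi\not\leq w_\eta$ for $\xi<\eta$, and Theorem \ref{thm:partition}(1) yields an antichain of cardinality $\kappa$ or an infinite descending chain. So the intersection of any family of initial segments of $W$ is already the intersection of fewer than $\kappa$ of them.

For each initial segment $D$ of $W$ which is not $\nu$-directed, fix $A_D\subseteq D$ of cardinality at most $\mu$ with no upper bound in $D$. Let $\mathcal D$ be the least family which contains $W$, is closed under intersections of fewer than $\kappa$ members, and contains $D\setminus\up a$ whenever $D\in\mathcal D$ is not $\nu$-directed and $a\in A_D$. Since $\kappa$ is regular and $\mu^{<\kappa}=\mu$, we have $|\mathcal D|\leq\mu$.

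Each $w\in W$ belongs to a least member $D$ of $\mathcal D$. If $D$ were not $\nu$-directed, we would have $w\in D\setminus\up a\subsetneq D$ for some $a\in A_D$. So the $\nu$-directed members of $\mathcal D$ cover $W$.
\end{proof}

\begin{fact}\label{fact:few}
$P$ has at most $\mu$ unbounded $\nu$-ideals.
\end{fact}

\begin{proof}
Suppose that $J_\alpha$, $\alpha<\nu$, are distinct unbounded $\nu$-ideals. By Lemma \ref{lem:ideals}, no subsequence of length $\nu$ is increasing. By Theorem \ref{thm:partition}(2) we may therefore assume, after reindexing, that $J_\alpha\not\subseteq J_\beta$ for $\alpha<\beta<\kappa$.

By recursion on $\alpha<\kappa$ choose $x_\alpha\in J_\alpha$ above an element of $J_\alpha\setminus J_\beta$ for each $\beta$ with $\alpha<\beta<\kappa$, and above an element of $J_\alpha\setminus\down x_\gamma$ for each $\gamma<\alpha$. This is possible because $\kappa\leq\mu$. For $\alpha<\beta$ we have $x_\alpha\not\leq x_\beta$, since $x_\alpha\notin J_\beta$, and $x_\beta\not\leq x_\alpha$ by the choice of $x_\beta$. So $P$ has an antichain of cardinality $\kappa$, a contradiction.
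\end{proof}

We now prove the theorem. If some $A\subseteq P$ with $|A|\leq\mu$ is unbounded, then $P=\bigcup_{a\in A}(P\setminus\up a)\in\mathcal S$. So assume that $P$ is $\nu$-directed. For each unbounded $\nu$-ideal other than $P$, pick a point outside it. By Fact \ref{fact:few} these points have an upper bound $x_0$. Then every $\nu$-ideal which contains $x_0$ and differs from $P$ is bounded. Let $E:=\up x_0$.

For each $y\in P$ the set $E\setminus\up y$ is bounded. Indeed, by Fact \ref{fact:directed}, $P\setminus\up y$ is a union of at most $\mu$ many $\nu$-ideals. Those which meet $E$ contain $x_0$ and omit $y$, so they are bounded, and so is their union.

If $B\subseteq E$ is bounded by $y$, the neighbours of $B$ in $\Inc(E)$ lie in the bounded set $E\setminus\up y$. By induction, all balls of finite radius in $\Inc(E)$ are bounded. Hence so is each component of $\Inc(E)$. Bounded sets belong to $\mathcal S$, because $\down y\subseteq\{y\}\cup(P\setminus\up y)$. So $E$ is a linear sum of members of $\mathcal S$, and $P=E\cup(P\setminus\up x_0)\in\mathcal S$. \hfill$\Box$

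\section{Proof of Theorem \ref{thm:nobasis}}

We attach a poset $P_S$ to each $S\subseteq\omega_1$. Each ordinal receives a real and a sequence of finite sets, and two ordinals are compared by means of their finite sets up to the level where their reals split. Reading finite sets of ordinals at such a level is a device of Todor\v{c}evi\'c \cite{todpairs, todwalks}. Our task is to make the resulting relation transitive while it still detects $S$.

\subsection{The construction}

The following is a weak form of a property of Todor\v{c}evi\'c's function $\rho$.

\begin{fact}\label{fact:coherent}
There are finite sets $F_n(\alpha)$, for $n<\omega$ and $\alpha<\omega_1$, such that $\max F_n(\alpha)=\alpha$ and, whenever $\alpha<\beta$,
\[
F_n(\beta)\cap(\alpha+1)=F_n(\alpha)\quad\text{for all but finitely many }n.
\]
\end{fact}

\begin{proof}
Put $F_n(0):=\{0\}$ and $F_n(\alpha+1):=F_n(\alpha)\cup\{\alpha+1\}$. For a limit $\beta$, take $\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$. Choose $0=n_0<n_1<\cdots$ such that $F_n(\alpha_k)\cap(\alpha_j+1)=F_n(\alpha_j)$ whenever $j<k$ and $n\geq n_k$. For $n_k\leq n<n_{k+1}$ put $F_n(\beta):=F_n(\alpha_k)\cup\{\beta\}$. Then $F_n(\beta)\cap(\alpha_j+1)=F_n(\alpha_j)$ for $n\geq n_j$, which suffices.
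\end{proof}

In particular, if $\alpha\leq\beta$ then $\alpha\in F_n(\beta)$ for all but finitely many $n$. Let $\alpha(n,0)<\alpha(n,1)<\cdots$ be the increasing enumeration of $F_n(\alpha)$; we say that $\alpha(n,i)$ has \emph{position} $i$. Fix distinct $r_\alpha\in 2^\omega$ for $\alpha<\omega_1$.

Let $S\subseteq\omega_1$. Put
\[
\tau^S_\alpha(n):=\big(r_\alpha(n),\ |F_n(\alpha)|,\ \{i:\alpha(n,i)\in S\}\big).
\]
There are countably many possible values, and we fix a linear order of type $\omega$ on them. The sequences $\tau^S_\alpha$ are distinct. Let $\Delta_S(\alpha,\beta)$ be the least $n$ with $\tau^S_\alpha(n)\neq\tau^S_\beta(n)$, and write $\alpha<_S\beta$ if $\tau^S_\alpha$ precedes $\tau^S_\beta$ lexicographically. As in every lexicographic order,
\begin{equation}\label{eq:min}
\alpha<_S\beta<_S\gamma\quad\text{implies}\quad\Delta_S(\alpha,\gamma)=\min\{\Delta_S(\alpha,\beta),\Delta_S(\beta,\gamma)\}.
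\end{equation}

On the pairs $(u,v)$ of ordinals with $u\leq v$, we use the order introduced by Rado \cite{rado} for pairs of integers:
\[
(u,v)\trianglelefteq(u',v')\quad\text{if and only if}\quad(u=u'\text{ and }v\leq v')\ \text{ or }\ v<u'.
\]
This relation is transitive, and it implies $u\leq u'$. For $i<|F_n(\alpha)|$ put
\[
p^S_\alpha(n,i):=
\begin{cases}
(\alpha(n,i),\alpha(n,i+1))&\text{if }\alpha(n,i+1)\text{ exists and belongs to }S,\\
(\alpha(n,i),\alpha(n,i))&\text{otherwise.}
\end{cases}
\]
Which case applies is determined by $\tau^S_\alpha(n)$ and $i$.

Define $\alpha\prec_S\beta$ to mean that $\alpha<\beta$, $\alpha<_S\beta$, and
\[
p^S_\alpha(n,i)\trianglelefteq p^S_\beta(n,i)\quad\text{for all }n<\Delta_S(\alpha,\beta)\text{ and }i<|F_n(\alpha)|.
\]
By \eqref{eq:min} and the transitivity of $\trianglelefteq$, this is a strict partial order on $\omega_1$. It is well founded, since it is contained in $<$. Let $P_S$ be the resulting poset.

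\subsection{The main lemma}

\begin{lemma}\label{lem:key}
Let $S,S'\subseteq\omega_1$ and let $E\subseteq\omega_1$ be stationary and disjoint from $S'$. Let $X\subseteq\omega_1$ be uncountable, let $f:X\to\omega_1$ be injective, and let $A$ be a finite poset. Then there are distinct $\alpha_a\in X$, for $a\in A$, such that:
\begin{enumerate}
\item $a\mapsto f(\alpha_a)$ is an embedding of $A$ into $P_{S'}$;
\item if $E\subseteq S$, the $\alpha_a$ form an antichain of $P_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the order of $A$ as an intersection of linear orders $<_1,\dots,<_k$ with $k\geq2$, repetitions being allowed. We cut $\omega_1$ at $k$ suitable points and choose elements $\beta_a\in X$ above them. We then replace the finite sets attached to the $\beta_a$ by copies whose $j$-th parts are arranged according to $<_j$.

\smallskip
\noindent\emph{The cutting points.} Let $C\subseteq\omega_1$ be a closed unbounded set each of whose elements is $M\cap\omega_1$ for some countable $M\prec H(\omega_2)$ containing $X$, $f$, $S$, $S'$ and the families $(F_n(\alpha))$ and $(r_\alpha)$. Put $E_1:=E\cap C$, and let $E_{j+1}$ be the set of elements of $E_j$ which are limits of elements of $E_j$. These sets are stationary. Pick $\delta_k\in E_k$.

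For all but countably many $\beta\in X$, both $\beta$ and $f(\beta)$ exceed $\delta_k$. For such $\beta$, the sequence $(F_n(f(\beta))\cap(\delta_k+1))_{n<\omega}$ differs from $(F_n(\delta_k))_{n<\omega}$ in finitely many places, so it has only countably many possible values. Hence there are an uncountable set $X_0$ of such $\beta$ and finite sets $T_n$ with
\begin{equation}\label{eq:trace}
F_n(f(\beta))\cap(\delta_k+1)=T_n\qquad\text{for all }\beta\in X_0\text{ and all }n<\omega.
\end{equation}
Every $\delta\leq\delta_k$ belongs to $T_n$ for all but finitely many $n$.

We now choose $\delta_{k-1}>\dots>\delta_1$. Given $\delta_{j+1}\in E_{j+1}$, the set $\bigcup\{T_n\cap\delta_{j+1}:\delta_{j+1}\notin T_n\}$ is finite. Take $\delta_j\in E_j$ above this set and below $\delta_{j+1}$. Then, for $1\leq j<k$ and all $n$,
\begin{equation}\label{eq:gap}
T_n\cap[\delta_j,\delta_{j+1})\neq\emptyset\quad\text{implies}\quad\delta_{j+1}\in T_n.
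\end{equation}
Put $\delta_0:=0$ and $\delta_{k+1}:=\omega_1$, and call $[\delta_j,\delta_{j+1})$ \emph{zone} $j$.

\smallskip
\noindent\emph{The elements $\beta_a$.} By the pigeonhole principle there are $l<\omega$ and an uncountable $X_1\subseteq X_0$ such that, for $\beta\in X_1$:
\begin{itemize}
\item $\delta_1,\dots,\delta_k\in F_l(\beta)\cap T_l$;
\item $F_l(\beta)\cap\delta_k$, $\tau^S_\beta\rest(l+1)$ and $\tau^{S'}_{f(\beta)}\rest(l+1)$ do not depend on $\beta$.
\end{itemize}
Choose distinct $\beta_a\in X_1$, for $a\in A$, such that $a<_kb$ if and only if $f(\beta_a)<_{S'}f(\beta_b)$. Let $m>l$ exceed all the numbers $\Delta_{S'}(f(\beta_a),f(\beta_b))$ with $a\neq b$.

\smallskip
\noindent\emph{The copies.} For $a\in A$ put
\[
H_a:=F_l(\beta_a)\cup\bigcup_{n<m}F_n(f(\beta_a)),
\]
and let $H^j_a$ be the part of $H_a$ in zone $j$. Thus $\min H^j_a=\delta_j$ for $1\leq j\leq k$. For sets of ordinals, $G<G'$ means that every element of $G$ is less than every element of $G'$.

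Let $\mathcal H_a$ be the set of sequences $(G^1,\dots,G^k)$ of finite subsets of $\omega_1$ which satisfy $H^0_a<G^1<\dots<G^k$ and $|G^j|=|H^j_a|$, and have the following property. If $\pi$ is the increasing bijection from $H_a$ onto $H^0_a\cup G^1\cup\dots\cup G^k$ and $\alpha:=\pi(\beta_a)$, then $\alpha\in X$ and
\begin{align}
F_l(\alpha)&=\pi[F_l(\beta_a)],&\tau^S_\alpha\rest(l+1)&=\tau^S_{\beta_a}\rest(l+1),\label{eq:copyS}\\
F_n(f(\alpha))&=\pi[F_n(f(\beta_a))]\ \ (n<m),&\tau^{S'}_{f(\alpha)}\rest m&=\tau^{S'}_{f(\beta_a)}\rest m.\label{eq:copyT}
\end{align}
Clearly $(H^1_a,\dots,H^k_a)\in\mathcal H_a$.

Call the members of $\mathcal H_a$ \emph{$a$-good}. By downward induction on $j<k$, call $(G^1,\dots,G^j)$ \emph{$a$-good} if for every $\xi<\omega_1$ it has an $a$-good extension $(G^1,\dots,G^j,G)$ with $\min G>\xi$.

\begin{claim}\label{claim:good}
The empty sequence is $a$-good.
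\end{claim}

\noindent{\bf Proof of Claim \ref{claim:good}.} The definition of $\mathcal H_a$ involves $\beta_a$ only through $H^0_a$ and hereditarily finite data: the numbers $|H^j_a|$, the places occupied in $H_a$ by the sets in \eqref{eq:copyS} and \eqref{eq:copyT}, and two finite sequences of values of $\tau$.

Suppose that $(H^1_a,\dots,H^j_a)$ is $a$-good, where $1\leq j\leq k$, and that $(H^1_a,\dots,H^{j-1}_a)$ is not. Let $M$ witness that $\delta_j\in C$. It contains $H^0_a,\dots,H^{j-1}_a$, hence all the parameters needed to state this failure. So the failure is witnessed by some $\xi\in M\cap\omega_1=\delta_j$. But $\min H^j_a=\delta_j>\xi$, a contradiction. The claim follows by downward induction on $j$. \hfill$\Box$

\smallskip
For $j=1,\dots,k$ in turn, and for $a$ running through $A$ in the order $<_j$, choose $G^j_a$ above $\delta_1$ and above all sets chosen before, so that $(G^1_a,\dots,G^j_a)$ is $a$-good. Then
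\begin{equation}\label{eq:arrange}
G^j_a<G^j_b\ \text{ if }a<_jb,\qquad G^j_a<G^{j+1}_b\ \text{ for all }a,b\text{ and }j<k.
\end{equation}
Let $\pi_a$ and $\alpha_a:=\pi_a(\beta_a)$ correspond to $(G^1_a,\dots,G^k_a)\in\mathcal H_a$, and put $\gamma_a:=f(\alpha_a)$. By \eqref{eq:copyT}, $\gamma_a=\pi_a(f(\beta_a))$. So $\alpha_a$ and $\gamma_a$ belong to $G^k_a$. In particular the $\alpha_a$ are distinct.

\smallskip
\noindent\emph{Proof of (1).} Let $a\neq b$. By \eqref{eq:copyT} and the choice of $l$ and $m$, the number $d:=\Delta_{S'}(\gamma_a,\gamma_b)$ equals $\Delta_{S'}(f(\beta_a),f(\beta_b))$, and $l<d<m$. Each of $\gamma_a<\gamma_b$ and $\gamma_a<_{S'}\gamma_b$ is equivalent to $a<_kb$.

Let $n<d$. The sets $F_n(f(\beta_a))$ and $F_n(f(\beta_b))$ have the same cardinality and, by \eqref{eq:trace}, the same part below $\delta_k$. So their elements of a given position lie in the same zone $j$. The elements of that position in $F_n(\gamma_a)$ and $F_n(\gamma_b)$ are then equal if $j=0$, and they lie in $G^j_a$ and $G^j_b$ respectively if $j\geq1$.

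Suppose that $a\not<b$ in $A$. Then $b<_ja$ for some $j$. Let $i$ be the position of $\delta_j$ in $T_l$. By \eqref{eq:arrange}, $\gamma_a(l,i)>\gamma_b(l,i)$. Hence $\gamma_a\not\prec_{S'}\gamma_b$.

Suppose that $a<b$ in $A$, so that $a<_jb$ for all $j$. Let $n<d$ and $i<|F_n(\gamma_a)|$, and put
\[
(u,v):=p^{S'}_{\gamma_a}(n,i),\qquad(u',v'):=p^{S'}_{\gamma_b}(n,i).
\]
The ordinals $v$ and $v'$ have the same position, so $v\leq v'$. If $u=u'$, we get $(u,v)\trianglelefteq(u',v')$. Otherwise $u\in G^j_a$ and $u'\in G^j_b$ for some $j\geq1$.

In this case we claim that $v\in G^j_a$. If not, then $j<k$, and $v$ is the successor of $u$ in $F_n(\gamma_a)$ and belongs to $S'$. By \eqref{eq:copyT}, $\pi_a^{-1}(u)$ is the last element of $F_n(f(\beta_a))$ in zone $j$, and its successor in this set belongs to $S'$. By \eqref{eq:trace} and \eqref{eq:gap}, this successor is $\delta_{j+1}$. That is impossible, since $\delta_{j+1}\in E$. So $v\in G^j_a$, whence $v<u'$ and again $(u,v)\trianglelefteq(u',v')$. Thus $\gamma_a\prec_{S'}\gamma_b$.

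\smallskip
\noindent\emph{Proof of (2).} The position $i+1$ of $\delta_2$ in $F_l(\beta_a)$ does not depend on $a$. The element of position $i$ lies in zone $1$, because $\delta_1\in F_l(\beta_a)$. If $E\subseteq S$, then $\delta_2\in S$, and \eqref{eq:copyS} gives
\[
p^S_{\alpha_a}(l,i)=(u_a,v_a)\quad\text{with }u_a\in G^1_a\text{ and }v_a\in G^2_a.
\]
For $a\neq b$ we have $u_a\neq u_b$ and $v_a>u_b$, by \eqref{eq:arrange}. So $(u_a,v_a)\trianglelefteq(u_b,v_b)$ fails. Since $\Delta_S(\alpha_a,\alpha_b)>l$, it follows that $\alpha_a\not\prec_S\alpha_b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nobasis}}

Take pairwise disjoint stationary subsets $N_\xi$ of $\omega_1$, for $\xi\leq\omega_1$. For $Z\subseteq\omega_1$ put $S(Z):=\bigcup_{\xi\in Z}N_\xi$. The required family consists of the posets $P_{S(Z)}$.

For (1), apply Lemma \ref{lem:key} with $S=S'=S(Z)$, $E=N_{\omega_1}$ and $f$ the identity.

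For (2), let $Z\neq Z'$, say $\xi\in Z\setminus Z'$. Suppose that $f$ embeds an uncountable subposet $X$ of $P_{S(Z)}$ into $P_{S(Z')}$. Apply Lemma \ref{lem:key} with $S=S(Z)$, $S'=S(Z')$, $E=N_\xi$ and $A$ a chain with two elements. We obtain two incomparable elements of $X$ with comparable images, a contradiction.

A basis for the uncountable posets contains a poset embeddable in each $P_{S(Z)}$, and by (2) these posets are distinct. On the other hand, the $2^{\aleph_1}$ posets with domain $\omega_1$ form a basis. \hfill$\Box$

\section{Proof of Theorem \ref{thm:limit}}

The conditions in (1) and (2) imply $\Cov(P)\geq\nu$, by Lemma \ref{lem:indivisible}. We recall that a weakly compact cardinal, like $\omega$, satisfies Ramsey's theorem: every colouring of its $n$-element subsets with finitely many colours has a homogeneous set of full cardinality.

\subsection{Proof of (1) and (2)}

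Let $\Cov(P)\geq\nu$. For infinite $\theta<\nu$ we have $2^\theta<\nu$, so $P$ embeds some $Q^t(\theta)$ by Corollary \ref{cor:all}. One value of $t$ works for unboundedly many $\theta$, hence for all. This proves (1). Fix such a $t$.

The \emph{relation} of $y$ to $x$ is the one that holds among $y<x$, $y=x$, $y>x$ and incomparability.

\begin{fact}\label{fact:blocks}
There are pairwise disjoint copies $B_\beta\subseteq P$ of $Q^t(\theta_\beta)$, for $\beta<\lambda$, such that all elements of $B_\beta$ have the same relation to each given element of $\bigcup_{\alpha<\beta}B_\alpha$.
\end{fact}

\begin{proof}
Suppose that $U:=\bigcup_{\alpha<\beta}B_\alpha$ has been chosen; then $|U|<\nu$. Take a copy of $Q^t(\theta)$ in $P$, where $\theta<\nu$ is a successor cardinal above $\theta_\beta$ and $2^{|U|}$. Partition it according to the relations to the elements of $U$. By Lemma \ref{lem:indivisible} some class embeds $Q^t(\theta)$. This class is infinite, so it is disjoint from $U$. Choose $B_\beta$ inside it.
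\end{proof}

Suppose that $\nu$ is singular. Partition each $B_\alpha$ according to the relations to the sets $B_\beta$ with $\beta>\alpha$. There are at most $2^\lambda<\theta_\alpha$ classes, so one of them contains a copy of $Q^t(\theta_\alpha)$. The union of these copies is isomorphic to some $R(I,t)$.

Suppose that $\nu$ is weakly compact. Colour $\alpha<\beta<\gamma$ according to whether $B_\beta$ and $B_\gamma$ have the same relation to every element of $B_\alpha$, and let $H$ be homogeneous of cardinality $\nu$. The answer on $H$ is positive, since there are only $2^{\theta_\alpha}<\nu$ possible patterns on $B_\alpha$. So each $B_\alpha$ with $\alpha\in H$ splits into three classes according to the relation to all later $B_\beta$ with $\beta\in H$. One class contains a copy of $Q^t(\theta_\alpha)$. The $\xi$-th element of $H$ is at least $\xi$, so the union of these copies embeds some $R(I,t)$. This proves (2).

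\subsection{Proof of (3)}

The lower bounds rest on the following observation.

\begin{fact}\label{fact:index}
If a poset $Q$ with $|Q|\geq\nu$ is embeddable in $R(I,t)$ and in $R(I',t')$, then there is an isomorphism between subposets of $I$ and $I'$ of cardinality $\lambda$ which is increasing for the order of the ordinals.
\end{fact}

\begin{proof}
For $\alpha<\lambda$, fewer than $\nu$ elements of $Q$ are sent by one of the two embeddings to a summand of index at most $\alpha$. So we can choose a sequence of $\lambda$ elements of $Q$ along which both indices strictly increase. Matching the two indices gives the isomorphism.
\end{proof}

Let $\lambda=\omega_1$. Then $\nu$ is singular, and $b(\nu)\leq2^{\aleph_1}$ by (2). Let $I$ run through the family of Theorem \ref{thm:nobasis}. By Fact \ref{fact:index}, no poset with covering number at least $\nu$ is embeddable in two of the posets $R(I,2)$. Hence $b(\nu)=2^{\aleph_1}$.

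Let $\lambda$ be $\omega$ or weakly compact. By Ramsey's theorem for $\lambda$, every poset $I$ with domain $\lambda$ has a subset of cardinality $\lambda$ on which its order is the order of the ordinals, the reverse order, or equality. So, by (2), the nine posets $R(I,t)$ in which $I$ is the chain $\lambda$, its dual, or an antichain form a basis. If $\lambda=\nu$ and $I$ is an antichain, then $R(I,2)$ and $R(I,3)$ embed $R(I,1)$, which is an antichain of cardinality $\nu$. We discard these two, and seven remain.

It remains to check that no member of the list embeds another. Then no poset with covering number at least $\nu$ is embeddable in two members, and no basis is smaller.

Suppose that $R(I,t)$ is embeddable in $R(I',t')$, both being on the list. By Fact \ref{fact:index}, $I=I'$. If $\lambda=\nu$ and $I$ is an antichain, then $t=t'=1$. In the other cases, some summand of $R(I',t')$ embeds $Q^t(\theta_0)$. For $\lambda<\nu$ this follows from Lemma \ref{lem:indivisible}. For $\lambda=\nu$, the poset $I'$ is a chain, so a subposet with connected incomparability graph lies in one summand. An antichain is such a subposet. So is $[\theta_0]^2\setminus\{(0,1),(0,2)\}$, which embeds $[\theta_0]^2$: a pair $(\alpha,\beta)$ with $\alpha\geq1$ is incomparable to $(0,\beta+1)$, and $(0,\beta)$ is incomparable to $(1,2)$ for $\beta\geq3$. The case $t=3$ is dual.

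Finally, $Q^1(\theta)$ has no comparable pair, $Q^2(\theta)$ has no infinite antichain and no infinite descending chain, and $Q^3(\theta)$ has no infinite antichain and no infinite ascending chain. So $Q^t(\theta_0)$ is embeddable in $Q^{t'}(\theta)$ only if $t=t'$. \hfill$\Box$

\end{document}
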